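\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Zc}{{\mathcal Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\A}{{\mathbf A}}
\newcommand{\K}{{\mathbf K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Pb}{{\mathbb P}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\xf}{\mathfrak{x}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Frac}{Frac}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}
\newtheorem{prop}[theor]{Proposition}
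\newtheorem{corol}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[theor]{Remark}

\title{Intersections of adelic groups\\ on open and arithmetic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the varieties on which the formation of adelic groups commutes with intersections of index sets. For a normal variety of any dimension over a field or over~$\Z$, this happens if and only if the ground ring is uncountable or every surface in the variety carries, after desingularization, a non-zero divisor with complete support and non-negative self-intersection. We also compute the intersection of any two adelic groups, including the cases where it is larger than expected.
\end{abstract}

\section{Introduction}

The higher adeles of Parshin~\cite{Par} and Beilinson~\cite{Bei} attach a group $\A_X(I,\Fc)$ to a $d$-dimensional variety $X$, a quasicoherent sheaf $\Fc$, and a set of codimensions $I\subset\{0,\ldots,d\}$. For a torsion-free sheaf, all these groups lie in $\A_X(\{0,\ldots,d\},\Fc)$. Parshin~\cite[Rem.~3]{Par2} proposed the equality
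\begin{equation}\label{eq:main}
\A_X(I,\Fc)\cap\A_X(J,\Fc)=\A_X(I\cap J,\Fc)
\end{equation}
for locally free sheaves on projective Cohen--Macaulay varieties. Its analogue for restricted adeles is due to Osipov~\cite{Osi}.

Budylin and Gorchinskiy~\cite{BG}, extending a result of Fimmel and Parshin, proved~\eqref{eq:main} for a flat sheaf on a regular surface in three cases: when $I\cap J=I\smallsetminus\{0\}$, when the ground field is uncountable, and when the surface is projective and the sheaf is locally free of finite rank. They also showed that it fails on affine surfaces over countable fields. Badulin~\cite{Bad} extended the first case to normal excellent schemes satisfying an equidimensionality condition. He extended the third case to normal projective surfaces, to regular projective threefolds over countable fields, and to some pairs of one-element sets in higher dimension. Over a countable field, these results do not decide the question even for a surface that is neither affine nor projective.

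Here we find a necessary and sufficient condition for~\eqref{eq:main} to hold for all $I$ and $J$. It applies in every dimension, over every field and over~$\Z$, and needs no properness assumption, Corollary~\ref{cor:crit}. The only obstruction occurs over a countable ground ring, and it is a surface in $X$ on whose desingularization the complete curves span a negative definite lattice, possibly zero. For example, one complete curve with trivial self-intersection forces~\eqref{eq:main} on a regular surface, even if the curve does not move. On the complement of a closed subset $W\subsetneq\Pb^d$ over a countable field, the equalities~\eqref{eq:main} hold exactly when $W$ is finite. The criterion covers, in particular, the varieties in Parshin's question. For normal varieties proper over an affine one, we also determine exactly which pairs $(I,J)$ satisfy~\eqref{eq:main} for the structure sheaf. Both results rest on a formula for the left-hand side of~\eqref{eq:main} that is valid for all $I$ and $J$, Theorem~\ref{theor:formula}.

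The idea of describing intersections by limits over closed subschemes comes from~\cite[Sec.~5]{BG} and was developed in~\cite{Bad}. The series used in the second part of Theorem~\ref{theor:contr} are modelled on~\cite[Sec.~6]{BG}. Over uncountable fields we use a theorem of Thorup~\cite{Tho}, which builds on work of Gruson. Over other ground rings we need algebraization theorems of Grothendieck--Lefschetz type for open varieties, Propositions~\ref{prop:surface} and~\ref{prop:lef}, where the main point is to bound the poles of a formal section at infinity.

We do not obtain a geometric criterion for each individual pair $(I,J)$ on an arbitrary variety of dimension at least three. In that generality we only have the formula of Theorem~\ref{theor:formula}.

\section{Statement of the main results}\label{sect:statement}

Throughout, $X$ is an integral excellent Noetherian scheme in which all maximal chains of irreducible closed subsets have the same length~$d$. The letter $k$ denotes a field or the ring~$\Z$, and finite sets count as countable. A {\it variety} is an integral separated scheme of finite type over~$k$. Every variety satisfies our assumptions on~$X$. Curves and surfaces are varieties of dimension one and two, and a curve or a surface {\it in} a variety is always closed.

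We begin with the recursive description of adeles,~\cite[Sec.~2.1, 2.2]{Hub}. A module over $\OO_{X,\eta}$ will be identified with its direct image under $\Spec\OO_{X,\eta}\to X$. Let $T$ be an additive functor from quasicoherent sheaves to abelian groups that commutes with filtered unions. For coherent $\Fc$, put
$$
(\Pi_iT)(\Fc):=\prod_{\codim\eta=i}\varprojlim_n T(\Fc_\eta/\m_\eta^n\Fc_\eta)\,,
$$
and extend $\Pi_iT$ to all quasicoherent sheaves by taking the colimit over coherent subsheaves. There is an evident morphism $T\to\Pi_iT$. For $I=\{i_0<\ldots<i_p\}$, write $\Pi_I:=\Pi_{i_0}\cdots\Pi_{i_p}$. Then
$$
\A_X(I,-)=\Pi_IH^0\,,\qquad \A_X(\varnothing,-)=H^0:=H^0(X,-)\,.
$$
These functors are left exact, and exact if $I\ne\varnothing$. For $I\subset J$, the boundary map $\varphi_{IJ}\colon\A_X(I,\Fc)\to\A_X(J,\Fc)$ is obtained by inserting the morphisms $T\to\Pi_jT$ for $j\in J\smallsetminus I$. These maps are compatible with composition.

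Let $\tau^c\Gc\subset\Gc$ be the subsheaf of sections whose support has codimension at least~$c$. If $\Gc=\tau^c\Gc$, we put $\Gc_{(c)}:=\bigoplus_{\codim\eta=c}\Gc_\eta$ and define $Q^c\Gc$ and $\sigma^c\Gc$ by
$$
0\to\tau^{c+1}\Gc\to\Gc\to\Gc_{(c)}\to Q^c\Gc\to 0\,,\qquad \sigma^c\Gc:=\tau^{c+2}Q^c\Gc\,.
$$
When such a sheaf $\Gc$ is coherent, we have
\begin{equation}\label{eq:gen}
(\Pi_cT)(\Gc)=T(\Gc_{(c)})\,,
\end{equation}
and the map $T(\Gc)\to(\Pi_cT)(\Gc)$ is induced by $\Gc\to\Gc_{(c)}$.

A quasicoherent sheaf $\Gc=\tau^c\Gc$ is {\it pure of codimension $c$} if $\tau^{c+1}\Gc=0$. It is an {\it $S_2$-sheaf of codimension $c$} if, in addition, $\sigma^c\Gc=0$. For a pure coherent sheaf this is Serre's condition $(S_2)$, because $\Gc_{(c)}$ has no local cohomology at points of codimension greater than~$c$. Codimension zero means torsion-free. Flat quasicoherent sheaves on a normal or Cohen--Macaulay scheme $X$ are torsion-free $S_2$-sheaves, and so are reflexive coherent sheaves on a normal scheme.

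\begin{prop}\label{prop:inj}
If $\Fc$ is pure of codimension $c$ and $I\subset J\subset\{c,\ldots,d\}$, then $\varphi_{IJ}$ is injective.
\end{prop}

For subsheaves of flat sheaves, this is essentially~\cite[Theor.~1]{Bad}. A proof in the form we need is given in Section~\ref{sect:i}. From now on, intersections are taken in $\A_X(\{c,\ldots,d\},\Fc)$. Equality~\eqref{eq:main} is then trivial if $I$ or $J$ is empty.

\medskip

For $0\leqslant m\leqslant d$, let $\Zc^m$ be the directed set of all closed subschemes of $X$ of codimension at least~$m$. For coherent $\Fc$, put
$$
\Lambda^m(\Fc):=\varprojlim_{Z\in\Zc^m}H^0(Z,\Fc|_Z)\,,
$$
and extend $\Lambda^m$ to quasicoherent sheaves as above. This functor is left exact by the Artin--Rees lemma, and $\Lambda^0=H^0$.

\begin{lemma}\label{lemma:limit}
For coherent $\Fc$ and $N\subset\{m,\ldots,d\}$, the map
$$
\A_X(N,\Fc)\to\varprojlim_{Z\in\Zc^m}\A_X(N,\Fc|_Z)
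$$
is injective. It is bijective if $N\ne\varnothing$.
\end{lemma}
\begin{proof}
Fix $n$ and a point $\eta$ of codimension at least $m$. For all large $Z$, the stalks of $\Fc$ and $\Fc|_Z$ at $\eta$ coincide modulo~$\m_\eta^n$. Interchanging limits gives the claim for $N\ne\varnothing$. The case $N=\varnothing$ follows, since $H^0(X,\Fc)\to\A_X(\{d\},\Fc)$ is injective by Krull's intersection theorem.
\end{proof}

For non-empty $N\subset\{m,\ldots,d\}$, the lemma provides morphisms $H^0\to\Lambda^m\to\A_X(N,-)$ compatible with boundary maps. Both are injective when $N=\{d\}$. For $L\subset\{0,\ldots,m-1\}$, define
$$
\A^m_X(L,\Fc):=(\Pi_L\Lambda^m)(\Fc)\,.
$$
In other words, we run the adelic recursion starting from $\Lambda^m$ instead of $H^0$. If $\Fc$ is pure of codimension $c$ and all indices are at least $c$, we obtain inclusions of subgroups
\begin{equation}\label{eq:incl}
\A_X(L,\Fc)\subset\A_X^m(L,\Fc)\subset\A_X(L\cup\{j\},\Fc)\,,\qquad m\leqslant j\leqslant d\,.
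\end{equation}

\begin{theor}\label{theor:formula}
Let $\Fc$ be a quasicoherent $S_2$-sheaf of codimension $c$, let $I,J\subset\{c,\ldots,d\}$ be non-empty, and put $m:=\min(\max I,\max J)$. Then
$$
\A_X(I,\Fc)\cap\A_X(J,\Fc)=
\begin{cases}
\A_X(I\cap J,\Fc)&\text{if } m\in I\cap J,\\
\A^m_X(I\cap J,\Fc)&\text{if } m\notin I\cap J.
\end{cases}
$$
\end{theor}

We now introduce the geometric condition. A curve is {\it complete} if it is proper over the field $k$, or over some $\mathbb F_p$ when $k=\Z$. All other curves are affine. A divisor on a regular surface is {\it complete} if all its components are. The intersection number of a divisor with a complete curve is the degree of the restriction, taken over $k$ or $\mathbb F_p$, respectively.

Every surface $Y$ has a resolution, that is, a proper birational morphism $\widetilde Y\to Y$ with $\widetilde Y$ regular,~\cite{Lip}. We call $Y$ {\it pseudoaffine} if
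$$
D^2<0\quad\text{for every non-zero complete divisor $D$ on $\widetilde Y$.}
$$
This does not depend on the resolution, because blowing up a closed point adds a negative orthogonal summand to the group of complete divisors. Affine surfaces are pseudoaffine, while surfaces proper over $k$ are not.

\begin{theor}\label{theor:main}
Let $\Fc$ be a torsion-free quasicoherent $S_2$-sheaf on $X$, let $I,J\subset\{0,\ldots,d\}$ be non-empty, and put $m:=\min(\max I,\max J)$. The equality
$$
\A_X(I,\Fc)\cap\A_X(J,\Fc)=\A_X(I\cap J,\Fc)
$$
holds under each of the following conditions:
\begin{itemize}
\item[(i)] $m\in I\cap J$ or $m=0$;
\item[(ii)] $X$ is a variety over an uncountable field;
\item[(iii)] $X$ is a variety that contains no pseudoaffine surface;
\item[(iv)] $X$ is proper over an affine Noetherian scheme of dimension at most $d-m$.
\end{itemize}
\end{theor}

Theorem~\ref{theor:contr} provides the matching counterexamples. Together, the two theorems give the following criteria.

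\begin{corol}\label{cor:crit}
Let $X$ be a variety over $k$, where $k$ is any field or $\Z$.
\begin{itemize}
\item[(a)] Let $\Fc\ne0$ be a torsion-free coherent $S_2$-sheaf. Then~\eqref{eq:main} holds for all $I$ and $J$ if and only if $k$ is uncountable or $X$ contains no pseudoaffine surface.
\item[(b)] Let $k$ be countable, and let $X$ be normal with a proper surjective morphism onto an affine variety of dimension~$e$. Then~\eqref{eq:main} holds for $\OO_X$ and a given pair of non-empty sets $I,J$ if and only if $m\in I\cap J$ or $m\leqslant d-e$.
\end{itemize}
\end{corol}

Section~\ref{sect:i} proves Theorem~\ref{theor:formula} by commutative algebra, and this settles condition~$(i)$. Section~\ref{sect:ii} reduces the other cases to an algebraization property of subvarieties and treats condition~$(ii)$. Section~\ref{sect:iii} establishes this property under conditions~$(iii)$ and~$(iv)$. The counterexamples occupy Section~\ref{sect:contr}.

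\section{The case of condition $(i)$}\label{sect:i}

\begin{lemma}\label{lemma:hull}
If $\Gc=\tau^c\Gc$ is coherent, then so is $\sigma^c\Gc$. Every $S_2$-sheaf of codimension $c$ is a filtered union of coherent $S_2$-sheaves of codimension~$c$.
\end{lemma}
\begin{proof}
This is standard, cf.~\cite[IV, 5.11.1]{EGA}. We may assume that $\Gc$ is pure. Let $\Gc^+\subset\Gc_{(c)}$ be the preimage of $\sigma^c\Gc$. It consists of the sections that lie in $\Gc$ at all points of codimension~$c+1$. To show that $\Gc^+$ is coherent, take $X$ affine and use induction on the total length of $\Gc_{(c)}$.

If the length is one, then $\Gc$ embeds into $\OO_Y$ for an integral closed subscheme~$Y$. By excellence, the normalization of $Y$ is finite and its points of codimension one lie over points of codimension one in~$Y$. Hence $\OO_Y^+$ is contained in the integral closure of $\OO_Y$, and $\Gc^+$ is coherent. If the length is greater than one, there is an exact sequence $0\to\Gc_1\to\Gc\to\Gc_2\to0$ of non-zero pure sheaves. It induces an exact sequence $0\to\Gc_1^+\to\Gc^+\to\Gc_2^+$, which completes the induction.

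Finally, an $S_2$-sheaf is the union of the sheaves $\Gc^+$, where $\Gc$ runs through its coherent subsheaves.
\end{proof}

The restriction of an $S_2$-sheaf to a closed subscheme need not satisfy $(S_2)$. The next two statements show that the defect disappears in the inverse system of all restrictions.

\begin{lemma}\label{lemma:local}
Let $R$ be an excellent local ring and let $M$ be a finite $R$-module that satisfies $(S_2)$ and has equidimensional support of dimension~$n$. Let $\xf=(x_1,\ldots,x_h)$ be a proper ideal with $\dim M/\xf M=n-h$. Then there is $s\geqslant1$ such that the map of local cohomology modules
$$
H^q_{\bfr}(M/\xf^sM)\to H^q_{\bfr}(M/\xf M)
$$
vanishes for $q=0,1$ and all ideals $\bfr$ with $\dim R/\bfr<n-h-q$.
\end{lemma}
\begin{proof}
The hypotheses pass to the completion by excellence,~\cite[IV, 7.8.3]{EGA}, and the conclusion descends by faithful flatness. So let $R$ be a quotient of a complete regular local ring~$P_0$. Put $P:=P_0[[t_1,\ldots,t_h]]$ and $\tf:=(t_1,\ldots,t_h)$, and map $P$ onto $R$ by $t_i\mapsto x_i$. We regard $M$ as a $P$-module and replace $\bfr$ by its preimage in~$P$.

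The image of $\Ann_PM$ in $P/\tf$ has height $u:=\dim P-n$. Choose $f_1,\ldots,f_u\in\Ann_PM$ forming a regular sequence on $P/\tf$. Then $W:=P/(f_1,\ldots,f_u)$ is Gorenstein of dimension $n$, and $t_1,\ldots,t_h$ is a regular sequence on~$W$. At every prime $\p$ of $W$, the depth of $M_\p$ is at least $\min(2,\dim W_\p)$. Thus $M$ is a reflexive $W$-module,~\cite[Prop.~1.4.1, Theor.~3.3.10]{BH}, and there is an exact sequence
$$
0\to M\to W^a\to N\to0\,,\qquad N\subset W^b\,.
$$
With $M_s:=M/(M\cap\tf^sW^a)$, we obtain exact sequences
$$
0\to M_s\to(W/\tf^sW)^a\to N/\tf^sN\to0\,.
$$

The ring $W/\tf^sW$ is Cohen--Macaulay of dimension $n-h$. Therefore $H^0_\bfr(M_s)=0$ if $\dim P/\bfr<n-h$, and
$$
H^1_\bfr(M_s)=H^0_\bfr(N/\tf^sN)\subset(N\cap\tf^sW^b)/\tf^sN
$$
if $\dim P/\bfr<n-h-1$. By the Artin--Rees lemma, there is $r$ such that $M\cap\tf^rW^a\subset\tf M$, and there is $s\geqslant r$ such that $N\cap\tf^sW^b\subset\tf^rN$. The map $M/\tf^sM\to M/\tf M$ factors through $M_s\to M_r$, which induces zero on the local cohomology in question.
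\end{proof}

Call an inverse system {\it essentially zero} if each of its terms receives the zero transition map from some later term.

\begin{prop}\label{prop:zero}
Let $\Fc$ be a coherent $S_2$-sheaf of codimension $c$ and let $c\leqslant i\leqslant d$. Then the inverse systems $\tau^{i+1}(\Fc|_Z)$ and $\sigma^i(\Fc|_Z)$, indexed by $Z\in\Zc^i$, are essentially zero.
\end{prop}
\begin{proof}
Fix $Z\in\Zc^i$ and a point $y$, and put $R:=\OO_{X,y}$, $M:=\Fc_y$. We claim that there is $Z'\supset Z$ in $\Zc^i$ such that
$$
H^q_\bfr\big((\Fc|_{Z'})_y\big)\to H^q_\bfr\big((\Fc|_Z)_y\big)
$$
vanishes for $q=0,1$ and all ideals $\bfr\subset R$ of height greater than $i+q$. We may assume that $(\Fc|_Z)_y\ne0$. By prime avoidance, the ideal of $Z$ in $R$ contains an ideal $\xf=(x_1,\ldots,x_{i-c})$ with $\dim M/\xf M=\codim y-i$. Take $s$ from Lemma~\ref{lemma:local}, and let $Z'$ be the union of $Z$ and the schematic closure of $\Spec R/(\xf^s+\Ann M)$. The map $(\Fc|_{Z'})_y\to(\Fc|_Z)_y$ factors through $M/\xf^sM\to M/\xf M$, which proves the claim.

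For any $\Gc=\tau^i\Gc$, we have
$$
(\tau^{i+1}\Gc)_y=\varinjlim_{{\rm ht}\,\bfr>i}H^0_\bfr(\Gc_y)\,,\qquad
(\sigma^i\Gc)_y=\varinjlim_{{\rm ht}\,\bfr>i+1}H^1_\bfr\big((\Gc/\tau^{i+1}\Gc)_y\big)\,.
$$
Apply the claim twice to get $Z''\supset Z'\supset Z$. By the case $q=0$, the map $\Fc|_{Z''}\to\Fc|_{Z'}$ factors at $y$ through the quotient by~$\tau^{i+1}$. Together with the case $q=1$, this shows that the transition maps from $Z''$ to $Z$ vanish at $y$ in both systems.

By Lemma~\ref{lemma:hull}, both systems consist of coherent sheaves. In each of them, the supports of the images of the transition maps to $Z$ form a filtered family of closed sets with empty intersection. Since $X$ is quasicompact, one of these sets is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:inj}]
It suffices to treat $J=I\cup\{j\}$ with $j\notin I$. We use induction on $|I|$, for all $c$ at once. As $\Fc$ embeds into the $S_2$-sheaf $\Fc_{(c)}$, Lemma~\ref{lemma:hull} allows us to assume that $\Fc$ is a coherent $S_2$-sheaf.

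If $i:=\min J$ lies in $I$, then $\varphi_{IJ}$ is a product of limits of boundary maps for $I\smallsetminus\{i\}\subset J\smallsetminus\{i\}$ and the sheaves $\Fc_\eta/\m_\eta^n\Fc_\eta$. These sheaves are pure of codimension $i$, so the induction hypothesis applies.

Otherwise $j=\min J$. Let $\varphi_{IJ}(a)=0$. By~\eqref{eq:gen}, for each $Z\in\Zc^j$ the image of $a$ in $\A_X(I,\Fc|_Z)$ lies in $\A_X(I,\tau^{j+1}(\Fc|_Z))$. These images are compatible, so they vanish by Proposition~\ref{prop:zero}. Lemma~\ref{lemma:limit} gives $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:formula}]
The right-hand side is contained in the left-hand side by~\eqref{eq:incl}. We prove the opposite inclusion by induction on $|I|+|J|$, for all $c$ at once. By Lemma~\ref{lemma:hull}, we may assume that $\Fc$ is coherent. By Proposition~\ref{prop:inj}, the intersection is the fibre product over $\A_X(I\cup J,\Fc)$. Put $i:=\min(I\cup J)$.

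Suppose that $i\in I\cap J$. If $I$ or $J$ equals $\{i\}$, the statement is clear. Otherwise apply the induction hypothesis to $I\smallsetminus\{i\}$, $J\smallsetminus\{i\}$, and the $S_2$-sheaves $\Fc_\eta/\m_\eta^n\Fc_\eta$ of codimension~$i$. Since products and inverse limits commute with fibre products, the statement follows.

Now suppose that $i\in I\smallsetminus J$; the remaining case is symmetric. Put $I':=I\smallsetminus\{i\}$ and $N:=\{i+1,\ldots,d\}$, so that $I'\cup J\subset N$. Let $a$ be an element of the intersection. For $Z\in\Zc^i$, write $\Gc_Z:=\Fc|_Z$. By~\eqref{eq:gen}, restricting $a$ gives an element
$$
a_Z\in\A_X(I,\Gc_Z)=\A_X\big(I',(\Gc_Z)_{(i)}\big)\,.
$$
Since $a\in\A_X(N,\Fc)$, the element $\varphi_{I'N}(a_Z)$ comes from $\A_X(N,\Gc_Z)$. Hence the image $\bar a_Z$ of $a_Z$ in $\A_X(I',Q^i\Gc_Z)$ is killed by~$\varphi_{I'N}$.

The sheaf $Q^i\Gc_Z/\sigma^i\Gc_Z$ is pure of codimension $i+1$, so $\bar a_Z\in\A_X(I',\sigma^i\Gc_Z)$ by Proposition~\ref{prop:inj}. The elements $\bar a_Z$ are compatible, hence zero by Proposition~\ref{prop:zero}. Thus $a_Z\in\A_X(I',\Gc_Z/\tau^{i+1}\Gc_Z)$. By the same proposition, $\Gc_{Z'}\to\Gc_Z$ factors through $\Gc_{Z'}/\tau^{i+1}\Gc_{Z'}$ for all large~$Z'$. Therefore $(a_Z)$ lifts to an element
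$$
a'\in\varprojlim_{Z\in\Zc^i}\A_X(I',\Fc|_Z)\,.
$$
By Lemma~\ref{lemma:limit}, the image of $a'$ in $\A_X(I,\Fc)$ is~$a$.

If $I'=\varnothing$, then $m=i$, $I\cap J=\varnothing$, and $a'\in\Lambda^m(\Fc)$, as required. If $I'\ne\varnothing$, then $a'\in\A_X(I',\Fc)$ by Lemma~\ref{lemma:limit}. The pair $(I',J)$ has the same intersection and the same $m$ as $(I,J)$, so we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:main}(i)]
Apply Theorem~\ref{theor:formula}, using $\Lambda^0=H^0$ when $m=0\notin I\cap J$.
\end{proof}

\section{The case of condition $(ii)$}\label{sect:ii}

The two lemmas of this section serve conditions~$(iii)$ and~$(iv)$ as well. Let $Y$ be an integral Noetherian scheme of positive dimension with function field~$K$. A {\it lattice} on $Y$ is a non-zero coherent subsheaf of the constant sheaf~$K$. Put
$$
\K_Y:=\varinjlim_{\Gc}\,\varprojlim_{\Gc'\subset\Gc}H^0(Y,\Gc/\Gc')\,,
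$$
where $\Gc$ and $\Gc'$ are lattices. This is a $K$-vector space containing~$K$. An element of $\K_Y$ is a compatible family of sections of one lattice on all closed subschemes $Z\ne Y$. We say that $Y$ has the {\it algebraization property} if $\K_Y=K$. If $Y\subset X$ is closed of codimension $c$, then $\K_Y=\Lambda^{c+1}(K)$.

\begin{lemma}\label{lemma:red}
Suppose that every integral closed subscheme of $X$ of codimension less than $m$ has the algebraization property. Then $\Lambda^m=H^0$ on all quasicoherent sheaves. Consequently, $\A_X^m(L,-)=\A_X(L,-)$ for all $L\subset\{0,\ldots,m-1\}$.
\end{lemma}
\begin{proof}
Fix $c<m$ and consider the class of sheaves on which $H^0\to\Lambda^{c+1}$ is bijective. It is closed under passing to quasicoherent subsheaves, because both functors are left exact and the morphism between them is injective. By assumption, it contains the residue field of each point $\eta$ of codimension~$c$. Since $H^0$ is exact on $\OO_{X,\eta}$-modules of finite length, it contains all such modules. It also contains the coherent sheaves on any $Z\in\Zc^{c+1}$.

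By the Artin--Rees lemma, a coherent sheaf $\Gc=\tau^c\Gc$ embeds into $\Gc_{(c)}\oplus\Gc|_Z$ for some $Z\in\Zc^{c+1}$, so it belongs to the class. For any coherent $\Fc$, we deduce that
$$
\Lambda^{c+1}(\Fc)=\varprojlim_{W\in\Zc^c}\Lambda^{c+1}(\Fc|_W)=\varprojlim_{W\in\Zc^c}H^0(W,\Fc|_W)=\Lambda^c(\Fc)\,.
$$
Thus $\Lambda^m=\Lambda^0=H^0$.
\end{proof}

If $m=d$ in Theorem~\ref{theor:main}, then condition~$(i)$ holds. So in the remaining cases we may assume that $m<d$. By Theorem~\ref{theor:formula} and Lemma~\ref{lemma:red}, it is then enough to prove the following:
\begin{equation}\label{eq:goal}
\K_Y=K\ \text{ for all integral closed $Y\subset X$ with }\dim Y>d-m\geqslant1\,.
\end{equation}

An element $a\in\K_Y$ has a component $a_y\in\widehat\OO_{Y,y}\otimes_{\OO_{Y,y}}K$ at every non-generic point~$y$. By Krull's intersection theorem, $a$ is determined by its components at closed points.

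\begin{lemma}\label{lemma:identity}
Let $Y$ be a variety of dimension at least two.
\begin{itemize}
\item[(a)] For a non-empty open subset $U\subset Y$, the restriction $\K_Y\to\K_U$ is injective. In particular, if $U$ has the algebraization property, then so does~$Y$.
\item[(b)] If $Y$ is normal and $k$ is an algebraically closed field, then an element of $\K_Y$ is determined by its component at any one non-generic point.
\end{itemize}
\end{lemma}
\begin{proof}
Every lattice contains, and is contained in, the direct image of a lattice on the normalization. So normalization does not change $\K_Y$, and we may assume that $Y$ is normal.

Let $y$ be non-generic and let $z\in\bar y$. We claim that $a_y=0$ if and only if $a_z=0$. Put $R:=\OO_{Y,z}$ and let $\p\subset R$ correspond to~$y$. After multiplication by a non-zero rational function, $a$ defines an element of $R^*:=\varprojlim R/\p^n$ whose images are $a_z$ and~$a_y$. The Noetherian local ring $R^*$ embeds into its completion $\widehat R$, which is a domain because $R$ is normal and excellent. Being a domain, $R^*$ also embeds into its completed local ring at $\p R^*$, which is $\widehat\OO_{Y,y}$. This proves the claim.

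A closed point of $Y$ lies on infinitely many prime divisors, and all but finitely many of them meet~$U$. This gives~$(a)$. Part~$(b)$ follows because any two closed points of $Y$ lie on an irreducible curve.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:main}(ii)]
We check~\eqref{eq:goal}. By Lemma~\ref{lemma:identity}$(a)$, it is enough to treat an affine variety $Y=\Spec R$ of dimension $n\geqslant2$. The ring $R$ is finite over a polynomial subring $P=k[t_1,\ldots,t_n]$. Thorup's theorem~\cite[Theor.~4]{Tho} states that, for uncountable $k$ and $n\geqslant2$, the map $P\to\varprojlim_{f\ne0}P/fP$ is bijective.

Choose a free $P$-submodule $P^r\subset R$ of full rank. The modules $g^{-1}P^r$ and $fP^r$, with $f,g\in P\smallsetminus\{0\}$, are cofinal with the lattices upwards and downwards, respectively. Hence
$$
\K_Y=\varinjlim_g\varprojlim_f\,g^{-1}P^r/fP^r=\varinjlim_g\,g^{-1}P^r=K\,,
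$$
as required.
\end{proof}

\section{The case of conditions $(iii)$ and $(iv)$}\label{sect:iii}

We first collect some facts about complete curves on surfaces. The first lemma is classical linear algebra going back to Zariski. A divisor is called nef if it has non-negative degree on every complete curve.

\begin{lemma}\label{lemma:matrix}
Let $C_1,\ldots,C_q$ be distinct complete curves on a regular surface, with intersection matrix~$Q$.
\begin{itemize}
\item[(a)] If $Q$ is negative definite, there is $E=\sum e_iC_i$ with $e_i>0$ and $E\cdot C_i<0$ for all~$i$.
\item[(b)] If $Q$ is negative semidefinite, there is $E=\sum e_iC_i$ with $e_i>0$ and $E\cdot C_i\leqslant0$ for all~$i$. If, moreover, $\bigcup C_i$ is connected, then $\dim\ker Q\leqslant1$.
\item[(c)] If $Q$ is not negative definite, then $\bigcup C_i$ supports a non-zero effective nef divisor.
\end{itemize}
\end{lemma}
\begin{proof}
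We may use rational coefficients. Write $E=E_+-E_-$ for the decomposition into effective parts with no common component. If $Q$ is negative definite and $E\cdot C_i\leqslant0$ for all $i$, then $0\geqslant E\cdot E_-\geqslant-E_-^2$, so $E$ is effective. Solving $E\cdot C_i=-1$ now gives~$(a)$.

For $(b)$, we may assume that $\bigcup C_i$ is connected and $Q$ is degenerate. If $0\ne E\in\ker Q$, then $(E_++E_-)^2\geqslant E^2=0$, so $E_++E_-\in\ker Q$. By connectedness, all coefficients of $E_++E_-$ are positive. This proves both assertions.

For $(c)$, pass to a minimal set of curves that is not negative definite. There is a combination $D'$ of $C_2,\ldots,C_q$ such that $D:=C_1+D'$ is orthogonal to $C_2,\ldots,C_q$, and $D'$ is effective by the first paragraph. Finally, $D\cdot C_1=D^2\geqslant0$, since otherwise $Q$ would be negative definite.
\end{proof}

Thus a surface fails to be pseudoaffine exactly when its resolution carries a non-zero effective complete nef divisor.

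\begin{lemma}\label{lemma:finite}
A surface $Y$ flat over $k=\Z$ is pseudoaffine if and only if $Y_\Q$ is not proper over~$\Q$. For any $k$, a resolution of a pseudoaffine surface contains only finitely many complete curves.
\end{lemma}
\begin{proof}
By the theorems of Nagata and Lipman, $\widetilde Y$ is open in a regular surface $\overline Y$ proper over~$k$. If $Y$ is pseudoaffine and lies over a field, then the complete curves on $\widetilde Y$ are linearly independent in the group of divisors on $\overline Y$ modulo numerical equivalence. This group has finite rank.

Let $Y$ be flat over~$\Z$. The Stein factorization maps $\overline Y$ onto the spectrum of a ring of algebraic integers. The fibres are connected, and almost all are irreducible. If $Y_\Q$ is proper, then $\widetilde Y$ contains a whole closed fibre, whose self-intersection is zero. Otherwise $\overline Y\smallsetminus\widetilde Y$ meets every fibre. The complete curves on $\widetilde Y$ are then components of reducible fibres, and at least one component of each fibre is missing. They are finite in number, and their intersection matrix is negative definite,~\cite[Theor.~9.1.23]{Liu}.
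\end{proof}

\begin{lemma}\label{lemma:transfer}
Let $X$ be a variety over a field $k$ that contains no pseudoaffine surface. Then a smooth surface $S'$ over $\bar k$ with a proper $\bar k$-morphism to $X_{\bar k}$ is not pseudoaffine.
\end{lemma}
\begin{proof}
Let $S\subset X$ be the image of $S'$, which is closed. If $S$ is a point, then $S'$ is projective. If $S$ is a curve, the preimage of a regular closed point of $S$ is a non-zero complete divisor with self-intersection zero.

If $S$ is a surface, take a non-zero effective complete nef divisor on a resolution $\widetilde S$. Let $S''$ be a resolution of the component of $S'\times_S\widetilde S$ that dominates~$S'$. Then $S''$ is a resolution of $S'$, is proper over $\widetilde S_{\bar k}$, and maps onto~$\widetilde S$. The pull-back of our divisor to $S''$ is again non-zero, effective, complete, and nef.
\end{proof}

We turn to algebraization, starting with surfaces. We use Fujita's vanishing theorem~\cite{Fuj}, valid in every characteristic. It says that for a coherent sheaf $\Gc$ and an ample divisor $H$ on a projective variety over an algebraically closed field, there is $t_0$ such that $H^q(\Gc(tH+N))=0$ for all $q>0$, $t\geqslant t_0$, and nef Cartier divisors~$N$.

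\begin{prop}\label{prop:surface}
Let $\overline Y$ be a smooth projective surface over an algebraically closed field and let $B\subset\overline Y$ be a reduced divisor, possibly empty. If $Y=\overline Y\smallsetminus B$ is not pseudoaffine, then it has the algebraization property.
\end{prop}
\begin{proof}
Choose a non-zero effective nef divisor $D$ on $\overline Y$ disjoint from~$B$. By the Hodge index theorem, the intersection form is negative semidefinite on~$D^\perp$.

Suppose that a curve $\Gamma\not\subset B$ meets $B$ and satisfies $D\cdot\Gamma=0$. It is not a component of $D$, so it is disjoint from~$D$. By Lemma~\ref{lemma:identity}$(a)$, we may add $\Gamma$ to~$B$. This does not increase the number of connected components of~$B$. By Lemma~\ref{lemma:matrix}$(b)$, each of them consists of at most $\rho+1$ curves, where $\rho$ is the Picard number of~$\overline Y$. So after finitely many steps no such $\Gamma$ remains. Take an effective divisor $E$ with support $B$ as in Lemma~\ref{lemma:matrix}$(b)$. For every curve $\Gamma\subset\overline Y$, we now have
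\begin{equation}\label{eq:ED}
E\cdot\Gamma>0\ \Longrightarrow\ D\cdot\Gamma>0\,.
\end{equation}

Fix an ample divisor $H$ and put $N_{p,s}:=H-pE+sD$. We claim that for each $p\geqslant0$, the divisor $N_{p,s}$ is nef for all large~$s$. Indeed, $E\cdot D=0$ and $H\cdot D>0$, so $N_{p,s_0}^2>0$ and $N_{p,s_0}\cdot H>0$ for some $s_0\geqslant0$. A positive multiple of $N_{p,s_0}$ is then linearly equivalent to an effective divisor, so $N_{p,s_0}$ is negative on only finitely many curves~$\Gamma$. Each of them has $E\cdot\Gamma>0$, hence $D\cdot\Gamma>0$ by~\eqref{eq:ED}. Since $D$ is nef, the claim follows.

Let $a\in\K_Y$. It is a family of sections of $\Lc|_Y$ for some invertible lattice $\Lc$ on~$\overline Y$. Apply Fujita's theorem to $\omega_{\overline Y}\otimes\Lc^{-1}$, and choose a divisor $C\in|(t+1)H|$ with $t\geqslant t_0$ that has no common component with~$B$. By Serre duality, $H^0$ and $H^1$ of $\Lc(pE-C-sD)$ vanish whenever $N_{p,s}$ is nef. Thus for every $p\geqslant0$ and all $s$ large enough in terms of $p$,
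\begin{equation}\label{eq:restr}
H^0\big(\overline Y,\Lc(pE)\big)\stackrel{\sim}\longrightarrow H^0\big(C+sD,\Lc(pE)|_{C+sD}\big)\,.
\end{equation}

The divisor $C$ does not depend on~$p$. So we can now choose $p$ such that the section $a|_{C\cap Y}$ extends to a section of $\Lc(pE)|_C$. The schemes $C+sD$ and $C$ coincide near~$B$. Hence $a$ gives compatible sections of $\Lc(pE)$ on all the schemes $C+sD$. By~\eqref{eq:restr}, they come from one element $g\in H^0(\overline Y,\Lc(pE))\subset K$. The components of $a-g$ at the points of $D$ vanish, so $a=g$ by Lemma~\ref{lemma:identity}$(b)$.
\end{proof}

In higher dimension, one surface section is enough.

\begin{prop}\label{prop:lef}
Let $\overline Y$ be a smooth projective variety of dimension $n\geqslant3$ over an algebraically closed field, let $B=\bigcup B_i$ be a union of prime divisors, and put $Y:=\overline Y\smallsetminus B$. Let $\overline S$ be a smooth surface cut out by $n-2$ hyperplanes, such that the schemes $\Gamma_i:=B_i\cap\overline S$ are distinct integral curves. If the matrix $(\Gamma_i\cdot\Gamma_j)$ is negative semidefinite, then $Y$ has the algebraization property.
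\end{prop}
\begin{proof}
Let $\iota\colon Y\to\overline Y$ be the inclusion. For a coherent sheaf $\Gc$ on $\overline Y$ without associated points on $B$, let $\Pc(\Gc):=\iota_*\iota^*\Gc/\Gc$ be the sheaf of polar parts. The functor $\Pc$ preserves short exact sequences of such sheaves.

We first show that
\begin{equation}\label{eq:polar}
H^0(\overline S,\Pc(\Mc))=0
\end{equation}
for every invertible sheaf $\Mc$ on $\overline S$ of negative degree on all~$\Gamma_i$. The sheaf $\Pc(\Mc)$ is the union of the sheaves $\Mc(W)/\Mc$, where $W$ is an effective divisor supported on~$\bigcup\Gamma_i$. If $W\ne0$, then $W^2\leqslant0$ implies that $W\cdot\Gamma\leqslant0$ for some component $\Gamma$ of~$W$. In the exact sequence
$$
0\to\Mc(W-\Gamma)/\Mc\to\Mc(W)/\Mc\to\Mc(W)|_\Gamma\to0\,,
$$
the last term has negative degree. Induction on $W$ gives~\eqref{eq:polar}.

By Lemma~\ref{lemma:matrix}$(b)$, there is $E=\sum e_iB_i$ with $e_i>0$ and $E\cdot\Gamma_i\leqslant0$ for all~$i$. Let $H$ be the hyperplane class and let $\Ic$ be the ideal of~$\overline S$. Let $a\in\K_Y$ be a family of sections of $\Lc|_Y$, where $\Lc$ is an invertible lattice on~$\overline Y$. It gives sections $a_s\in H^0(Y,\Lc/\Ic^s\Lc)$. Choose $s_0\geqslant1$ such that $\Lc(-s_0H)$ has negative degree on all~$\Gamma_i$. Then choose $p\geqslant0$ such that $a_{s_0}$ extends to a section of $\Lc'/\Ic^{s_0}\Lc'$ on $\overline Y$, where $\Lc':=\Lc(pE)$.

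Suppose that $s\geqslant s_0$ and that $a_s$ extends to a section of $\Lc'/\Ic^s\Lc'$. Then the polar part of $a_{s+1}$ is a global section of $\Pc(\Ic^s\Lc'/\Ic^{s+1}\Lc')$. The sheaf $\Ic^s\Lc'/\Ic^{s+1}\Lc'$ is a direct sum of copies of $\Lc(pE-sH)|_{\overline S}$, which has negative degree on all~$\Gamma_i$. By~\eqref{eq:polar}, the section $a_{s+1}$ extends as well. The extensions are unique, so they define an element of $\varprojlim_sH^0(\overline Y,\Lc'/\Ic^s\Lc')$.

It remains to apply the usual Grothendieck--Lefschetz argument. Let $\Ic_s$ be generated by the $s$-th powers of the equations of the $n-2$ hyperplanes. These ideals are cofinal with the powers of~$\Ic$. For large $s$, Serre duality and Serre vanishing give $H^q(\overline Y,\Lc'(-jsH))=0$ for all $q<n$ and $j\geqslant1$. The Koszul resolution then shows that $H^0$ and $H^1$ of $\Ic_s\Lc'$ vanish. So our element comes from some $g\in H^0(\overline Y,\Lc')\subset K$. The component of $a-g$ at the generic point of $\overline S$ is zero, and Lemma~\ref{lemma:identity}$(b)$ gives $a=g$.
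\end{proof}

The last ingredient is needed over $\Z$ and for condition~$(iv)$.

\begin{prop}\label{prop:fibr}
Let $R$ be a Noetherian domain that is not a field. Let $Y$ be an integral scheme, proper and surjective over $\Spec R$, whose generic fibre has positive dimension. Then $Y$ has the algebraization property.
\end{prop}
\begin{proof}
Let $a\in\K_Y$ be a family of sections of a lattice $\Gc$, and put $M:=H^0(Y,\Gc)$. Let $y$ be a closed point of the generic fibre. The finite-dimensional $\Frac(R)$-subspace $M\otimes_R\Frac(R)\subset\Gc_y$ meets $\m_y^s\Gc_y$ trivially for large~$s$. So there is a thickening $Z\ne Y$ of $\bar y$ such that $M$ embeds into the finite $R$-module $N:=H^0(Z,\Gc|_Z)$.

Let $\n\subset R$ be a maximal ideal. By the theorem on formal functions, $a$ defines an element of $\varprojlim_sH^0(Y,\Gc/\n^s\Gc)=\widehat M_\n$. Its image in $\widehat N_\n$ equals the image of $a|_Z\in N$. Thus the class of $a|_Z$ in $N/M$ vanishes in all completions at maximal ideals, and $a|_Z$ comes from some $g\in M$. Since $\widehat M_\n\to\widehat N_\n$ is injective, $a$ and $g$ agree modulo $\n^s\Gc$ for all $\n$ and~$s$. They therefore agree at all closed points of $Y$, so $a=g$.
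\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:main}(iii)]
By~\eqref{eq:goal}, it suffices to prove that a variety $Y$ of dimension at least two that contains no pseudoaffine surface has the algebraization property.

First let $k$ be a field. By de Jong's theorem~\cite[Theor.~4.1]{dJ}, a reduced irreducible component of $Y_{\bar k}$ receives a proper, surjective, generically finite morphism from a variety $Y'=\overline Y\smallsetminus B$. Here $\overline Y$ is smooth and projective over $\bar k$, and $B$ is a strict normal crossings divisor. By Lemma~\ref{lemma:transfer}, no smooth surface in $Y'$ is pseudoaffine.

If $\dim Y=2$, Proposition~\ref{prop:surface} applies to~$Y'$. If $\dim Y\geqslant3$, Bertini's theorem provides a smooth surface section $\overline S$ on which the components of $B$ cut out distinct integral curves~$\Gamma_i$. The surface $\overline S\smallsetminus B$ is not pseudoaffine, so some non-zero effective nef divisor on $\overline S$ is disjoint from all~$\Gamma_i$. By the Hodge index theorem, $(\Gamma_i\cdot\Gamma_j)$ is negative semidefinite, and Proposition~\ref{prop:lef} applies. In both cases $Y'$ has the algebraization property.

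We descend this property along $f\colon Y'\to Y$, cf.~\cite[Lem.~9]{Tho}. A closed subscheme $Z'\ne Y'$ has schematic image different from $Y$, so there is a pull-back map $f^*\colon\K_Y\to\K_{Y'}$. The variety $Y'$ and its morphism to $Y_{\bar k}$ are defined over a finite extension of~$k$. Hence there is a non-empty open subset $U=\Spec R$ of $Y$ such that $f^{-1}(U)=\Spec R'$, the ring $R'$ is integral over $R$, and there is an $R$-linear retraction $\lambda\colon R'\to R$.

Let $a\in\K_Y$. Then $f^*a$ is a rational function~$g$. After multiplying $a$ by a non-zero element of $R$, we may assume that $a|_U\in\varprojlim_{\af\ne0}R/\af$ and $g\in R'$. Now $a\equiv g$ modulo $\af R'$ for every non-zero ideal $\af\subset R$, so $a\equiv\lambda(g)$ modulo~$\af$. By Lemma~\ref{lemma:identity}$(a)$, we get $a=\lambda(g)\in K$.

Now let $k=\Z$. If $Y$ lies over some $\mathbb F_p$, the previous case applies. Otherwise, by Lemma~\ref{lemma:finite}, all curves in $Y_\Q$ are proper over~$\Q$. Then $Y_\Q$ is proper, since a closed boundary point of a compactification would lie on a curve meeting~$Y_\Q$. So $Y[1/N]$ is proper over $\Z[1/N]$ for some $N$,~\cite[IV, 8.10.5]{EGA}. We conclude by Proposition~\ref{prop:fibr} and Lemma~\ref{lemma:identity}$(a)$.
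\end{proof}

\begin{proof}[Proof of Theorem~\ref{theor:main}(iv)]
Let $Y$ be as in~\eqref{eq:goal}, and let $\Spec R$ be its reduced image in the affine base. If $R$ is a field, then $Y$ is a proper variety over $R$, and the previous proof applies to it. Otherwise, $\dim Y>d-m\geqslant\dim R$ shows that $Y$ is not generically finite over $\Spec R$, and Proposition~\ref{prop:fibr} applies.
\end{proof}

\section{Counterexamples}\label{sect:contr}

In this section $k$ is countable, so a variety has countably many closed subschemes and lattices. We show that a pseudoaffine surface $Y$ carries non-rational elements of $\K_Y$, and that these lift to the formal neighbourhood of $Y$ in any ambient variety. Call a lattice $\Gc$ on a surface $Y$ {\it flexible} if $H^1(Y,\Gc/\Gc')=0$ for every lattice $\Gc'\subset\Gc$.

\begin{lemma}\label{lemma:flex}
On a pseudoaffine surface $Y$, every lattice $\Gc$ contains a flexible lattice and is contained in one. Moreover, the group $\varprojlim_{\Gc'\subset\Gc}H^0(Y,\Gc/\Gc')$ is uncountable. In particular, $\K_Y\ne K$.
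\end{lemma}
\begin{proof}
Let $\pi\colon\widetilde Y\to Y$ be a resolution and let $C_1,\ldots,C_q$ be all complete curves on $\widetilde Y$, see Lemma~\ref{lemma:finite}. Choose $\delta$ such that invertible sheaves of degree at least $\delta$ on each $C_i$ have no~$H^1$. Call a divisor $D$ on $\widetilde Y$ {\it positive} if $(D+C_i)\cdot C_i\geqslant\delta$ for all~$i$.

Take $E$ as in Lemma~\ref{lemma:matrix}$(a)$, and let $A$ be a sum of non-complete curves that meets every~$C_i$. For any $D$, the divisors $D-pE$ and $D+pA$ are positive for large~$p$. So positive divisors are cofinal among all divisors, both downwards and upwards.

Let $D$ be positive. We claim that
\begin{equation}\label{eq:van}
H^1(W,\OO(D)|_W)=0\quad\text{for every effective divisor }W\subset\widetilde Y\,.
\end{equation}
For a component $\Gamma$ of $W$, consider the exact sequence
$$
0\to\OO(D-W+\Gamma)|_\Gamma\to\OO(D)|_W\to\OO(D)|_{W-\Gamma}\to0\,.
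$$
If $W$ has an affine component, take it as~$\Gamma$. Otherwise $W^2<0$, and we take $\Gamma$ with $W\cdot\Gamma<0$. In both cases the first term has no $H^1$, and~\eqref{eq:van} follows by induction. Every thickened closed fibre of $\pi$ is a closed subscheme of some~$W$. So~\eqref{eq:van} and the theorem on formal functions give $R^1\pi_*\OO(D)=0$.

Put $\Gc_D:=\pi_*\OO(D)$. Every lattice $\Gc$ is contained in some $\Gc_D$ with $D$ positive. It also contains one. Indeed, choose a non-zero ideal $\Ic$ with $\Ic\cdot\pi_*\OO_{\widetilde Y}\subset\Gc$. For large $s$, we have $\pi_*(\Ic^s\OO_{\widetilde Y})\subset\Ic\cdot\pi_*\OO_{\widetilde Y}$ by~\cite[III, 3.3.2]{EGA}, and $\Ic^s\OO_{\widetilde Y}$ contains $\OO(D)$ for some positive~$D$.

For positive divisors $D'\leqslant D$, the vanishing of $R^1\pi_*\OO(D')$ gives
$$
\Gc_D/\Gc_{D'}=\pi_*\big(\OO(D)|_{D-D'}\big)\,.
$$
This sheaf has no $H^1$, by~\eqref{eq:van} and the Leray spectral sequence. Since $H^1$ is right exact on sheaves with at most one-dimensional support, $\Gc_D$ is flexible. This proves the first assertion.

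For the second assertion, we may assume that $\Gc=\Gc_{D_0}$ with $D_0$ positive. Fix an affine curve $\Gamma\subset\widetilde Y$. Choose a downward cofinal sequence of positive divisors $D_s$ with $D_{s+1}+\Gamma\leqslant D_s$. The maps
$$
H^0(Y,\Gc/\Gc_{D_{s+1}})\to H^0(Y,\Gc/\Gc_{D_s})
$$
are surjective by flexibility. Their kernels contain $H^0(\Gamma,\OO(D_{s+1}+\Gamma)|_\Gamma)\ne0$. So the limit is uncountable, whereas $K$ is countable.
\end{proof}

\begin{lemma}\label{lemma:lift}
Let $\eta$ be the generic point of a pseudoaffine surface $Y$ in a variety~$X$. For any surjection $M\to M''$ of $\OO_{X,\eta}$-modules of finite length, the map $\Lambda^{d-1}(M)\to\Lambda^{d-1}(M'')$ is surjective.
\end{lemma}
\begin{proof}
We may assume that the kernel is simple, and we identify it with the function field $K$ of~$Y$. An element of $\Lambda^{d-1}(M'')$ lies in $\Lambda^{d-1}(\Gc'')$ for a coherent subsheaf $\Gc''\subset M''$. Choose a coherent subsheaf $\Gc\subset M$ with image~$\Gc''$. After adding to $\Gc$ a flexible lattice that contains $\Gc\cap K$, we may assume that $\Gc_0:=\Gc\cap K$ is a flexible lattice.

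Let $Z_1\subset Z_2\subset\ldots$ be cofinal in $\Zc^{d-1}$, with ideals $\Ic_s$, and put $\Gc_s:=\Gc_0\cap\Ic_s\Gc$. Since $\Gc_0$ is flexible, the sequences
$$
0\to H^0(Y,\Gc_0/\Gc_s)\to H^0(Z_s,\Gc|_{Z_s})\to H^0(Z_s,\Gc''|_{Z_s})\to0
$$
are exact. It remains to check the Mittag-Leffler condition for the left-hand terms.

Given $s$, choose a flexible lattice $\Gc'\subset\Gc_s$. By the Artin--Rees lemma, $\Gc_t\subset\Gc'$ for all large~$t$. For these $t$, the map $H^0(Y,\Gc_0/\Gc_t)\to H^0(Y,\Gc_0/\Gc')$ is surjective. Hence the image of $H^0(Y,\Gc_0/\Gc_t)$ in $H^0(Y,\Gc_0/\Gc_s)$ does not depend on~$t$.
\end{proof}

\begin{theor}\label{theor:contr}
Let $X$ be a variety over a countable field or over~$\Z$.
\begin{itemize}
\item[(a)] Suppose that $X$ contains a pseudoaffine surface. Then for every non-zero torsion-free coherent $S_2$-sheaf $\Fc$,
$$
\A_X(\{d-2\},\Fc)\subsetneq\A_X(\{d-2,d-1\},\Fc)\cap\A_X(\{d-2,d\},\Fc)\,.
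$$
If $d=2$, then~\eqref{eq:main} fails for every pair of non-empty sets that violates condition~$(i)$ of Theorem~\ref{theor:main}.
\item[(b)] Suppose that $X$ is normal and has a proper surjective morphism onto an affine variety of dimension~$e$. Let $I,J$ be non-empty and put $m:=\min(\max I,\max J)$. If $m\notin I\cap J$ and $m>d-e$, then~\eqref{eq:main} fails for~$\OO_X$.
\end{itemize}
\end{theor}
\begin{proof}
$(a)$ By Theorem~\ref{theor:formula}, the intersection equals
$$
\A_X^{d-1}(\{d-2\},\Fc)=\prod_{\codim\eta=d-2}\varprojlim_n\Lambda^{d-1}(\Fc_\eta/\m_\eta^n\Fc_\eta)\,.
$$
Let $\eta$ be the generic point of a pseudoaffine surface $Y$. Then $\Fc_\eta/\m_\eta\Fc_\eta\simeq K^r$ with $r>0$. By Lemma~\ref{lemma:lift}, the intersection projects onto $\Lambda^{d-1}(K^r)=\K_Y^r$. The subgroup $\A_X(\{d-2\},\Fc)$ projects into $K^r$, which is strictly smaller by Lemma~\ref{lemma:flex}.

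If $d=2$ and condition~$(i)$ is violated, then $m=1$ and $I\cap J$ is either $\{0\}$ or empty. In the first case, the intersection is the group just considered. In the second case it is $\Lambda^1(\Fc)$. This group is uncountable by Lemma~\ref{lemma:flex}, since $\Fc$ has a subsheaf isomorphic to a lattice. On the other hand, $H^0(X,\Fc)$ is countable.

$(b)$ Put $L:=I\cap J$ and $l:=\max(L\cup\{0\})$, so that $l<m$. Assume that~\eqref{eq:main} holds. By~\eqref{eq:incl}, the group $\Lambda^m(\OO_X)$ lies in $\A_X(\{j\},\OO_X)$ for every $j\geqslant m$. Hence it lies in both $\A_X(I,\OO_X)$ and $\A_X(J,\OO_X)$, and therefore
$$
\Lambda^m(\OO_X)\subset\A_X(L,\OO_X)\cap\A_X(\{m\},\OO_X)=\Lambda^l(\OO_X)\,.
$$
The last equality is Theorem~\ref{theor:formula} if $L\ne\varnothing$ and is trivial otherwise.

Let $f\colon X\to\Spec R$ be the given morphism. Since $d-m+1\leqslant e$, there is an integral closed subscheme of $\Spec R$ of dimension $d-m+1$. Let $Y\subset X$ be the closure of a closed point of the fibre over its generic point. Then $\dim Y=\dim f(Y)=d-m+1$, so $Y\in\Zc^l$. Fix a closed point $y\in Y$. By the inclusion above, the image of $\Lambda^m(\OO_X)$ in $\widehat\OO_{Y,y}$ is contained in the countable ring $H^0(Y,\OO_Y)$.

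Let $Z_1\subset Z_2\subset\ldots$ be cofinal in~$\Zc^m$. As $\dim f(Z_s)<\dim f(Y)$, there is $g_s\in R$ that vanishes on the scheme $Z_s$ but not identically on~$Y$. The images of the $g_s$ in $\widehat\OO_{Y,y}$ are non-zero and tend to zero. Passing to a subsequence, we may assume that their $\m_y$-adic orders strictly increase. Each series $\sum\varepsilon_sg_s$ with $\varepsilon_s\in\{0,1\}$ is a finite sum on every $Z\in\Zc^m$, so it defines an element of $\Lambda^m(\OO_X)$. These uncountably many elements have distinct images in $\widehat\OO_{Y,y}$, a contradiction.
\end{proof}

Corollary~\ref{cor:crit} now follows from Theorems~\ref{theor:main} and~\ref{theor:contr}. We finish with three applications of the criterion. In each of them, $\Fc=\OO_X$ and~\eqref{eq:main} is required for all $I$ and~$J$.

\begin{rmk}
Let $X=\Pb^d\smallsetminus W$ over a countable field, where $W\ne\Pb^d$ is closed. Then~\eqref{eq:main} holds if and only if $W$ is finite. Indeed, if $W$ is finite, every surface in $\Pb^d$ has a hypersurface section that avoids~$W$. Otherwise, choose over $\bar k$ a curve $C\subset W$ and a point outside~$W$. The lines joining this point to $C$ form a ruled surface over the normalization of $C$, with a section of positive self-intersection that maps to~$C$. By the Hodge index theorem, the preimage of $X$ in this ruled surface is pseudoaffine. By Lemma~\ref{lemma:transfer}, $X$ contains a pseudoaffine surface.
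\end{rmk}

\begin{rmk}
Let $X$ be the total space of a line bundle of degree $\delta$ on a smooth projective curve over~$\overline\Q$. The zero section has self-intersection $\delta$, and the section at infinity has self-intersection~$-\delta$. So~\eqref{eq:main} holds if and only if $\delta\geqslant0$. On the other hand, it fails on a non-trivial $\mathbb G_a$-torsor over an elliptic curve over $\overline\Q$, which contains no complete curves. This torsor and the total space of a non-torsion line bundle of degree zero both have only constant regular functions. Thus the ring $H^0(X,\OO_X)$ does not determine whether~\eqref{eq:main} holds.
\end{rmk}

\begin{rmk}
By Lemma~\ref{lemma:finite}, a normal surface flat over $\Z$ satisfies~\eqref{eq:main} if and only if its generic fibre is a projective curve.
\end{rmk}

\end{document}
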